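\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}_H}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ssip}{\mathrm{SSIP}^{(\alpha)}}
\newcommand{\ssipd}{\mathrm{SSIP}^{(\alpha)}_{\dagger}}
\newcommand{\pdip}{\mathtt{PDIP}^{(\alpha)}}
\newcommand{\besq}{\mathtt{BESQ}}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\Concat}{\mathop{\mbox{\LARGE$\star$}}}

\title{A moment approach to self-similar interval partition\\
evolutions with two-sided immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

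\begin{document}
\maketitle

\begin{abstract}
Shi and Winkel (2020) introduced interval partition evolutions with left and
right immigration parameters $\theta_1,\theta_2\ge0$. They showed that these are
self-similar path-continuous Hunt processes with squared Bessel total mass, and
found a pseudo-stationary distribution when $\theta_1\ge\alpha$. We give short
proofs of both theorems. We collect the quasisymmetric moments of an interval
partition in a noncommutative series, so that concatenation becomes
multiplication. The evolutions then solve a martingale problem whose moment
equations can be integrated one degree at a time. This replaces the couplings of
marked L\'evy processes in the original proofs. For the absorbed process it also
gives pseudo-stationarity for all parameters, without discrete approximation.
\end{abstract}

\noindent\emph{MSC2020:} 60J80, 60J25, 60G18.\\
\emph{Keywords:} interval partition, Poisson--Dirichlet distribution,
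martingale problem, quasisymmetric function.

\section{Introduction.}

In this paper, we reprove the two main theorems of Shi and Winkel \cite{SW1} by
computing moments. Their three-parameter family of interval partition evolutions
extends the two-parameter family of Forman et al.\ \cite{FRSW}, which is built
from marked stable L\'evy processes \cite{FPRW1}. The extension is of interest
because it provides ordered counterparts of Petrov's diffusions \cite{Petrov} in
the whole Poisson--Dirichlet range $\theta>-\alpha$. Besides the couplings of
\cite{SW1}, there is a second route to its stationarity properties, through
scaling limits of Markov chains on compositions \cite{SW2}. We use neither.

Fix $\alpha\in(0,1)$. An \emph{interval partition} $\beta$ is a set of disjoint
open subintervals of some $[0,M]$, called \emph{blocks}, whose lengths $|U|$ add
up to the \emph{total mass} $\|\beta\|:=M$. Let $G(\beta)$ be the set of points
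of $[0,M]$ that lie in no block. The space $\cI$ of interval partitions carries
the Hausdorff distance $d_H$ between the sets $G(\beta)$, and its topology is
Polish \cite{FPRW0}. We write $\star$ for concatenation from left to right,
$c\beta$ for scaling by $c$, and $\rev(\beta)$ for the mirror image of $\beta$.
We set $[b]:=\{(0,b)\}$ and $[0]:=\emptyset$.

By $\Gamma_a$ we denote a Gamma variable of shape $a$ and rate $1$, with
$\Gamma_0=0$. Each occurrence is independent of everything else. For $\eta\ge0$,
the law $\pdip(\eta)$ is that of the reversed regenerative $(\alpha,\eta)$
interval partition of $[0,1]$ from \cite{GP}. A $\besq(2\theta)$ process solves
\begin{equation}\label{eq:besq}
 dZ_y=2\theta\,dy+2\sqrt{|Z_y|}\,dW_y
\end{equation}
for a Brownian motion $W$, and $\besq^\dagger(2\theta)$ is this process stopped
on reaching $0$. The equation has pathwise unique strong solutions
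\cite[Chapter XI]{RY}.

We first recall the two-parameter family. Given $y>0$, put $s=2y$. For $b>0$,
take independent $K\sim\mathtt{Poisson}(b/s)$ and
$\bar\gamma\sim\pdip(\alpha)$, and set
\begin{equation}\label{eq:clade}
 \gamma_b:=\emptyset\quad\text{if }K=0,\qquad
 \gamma_b:=[s\Gamma_{K-\alpha}]\star s\Gamma_\alpha\bar\gamma
 \quad\text{if }K\ge1 .
\end{equation}
(In \cite{FRSW,SW1} the first block is specified by its Laplace transform
$(1+\lambda/r)^\alpha(e^{br^2/(r+\lambda)}-1)/(e^{br}-1)$, where $r=1/s$.
Expanding the exponential gives the mixture in \eqref{eq:clade}.) For
$\eta\ge0$, an \emph{$\ssip(\eta)$-evolution} is the path-continuous Markov
process in $\cI$ which, started from $\gamma$, has at time $y$ the law of
\begin{equation}\label{eq:kernel}
 s\Gamma_\eta\bar\gamma_0\star\Concat_{U\in\gamma}\gamma_U ,
\end{equation}
where $\bar\gamma_0\sim\pdip(\eta)$ and $\gamma_U\ed\gamma_{|U|}$, $U\in\gamma$,
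are independent. Its existence is proved in \cite{FRSW}.

From now on, $\theta_1,\theta_2\ge0$ and $\theta:=\theta_1+\theta_2-\alpha$.

\begin{definition}[{\cite[Definitions 1.3 and 3.1]{SW1}}]\label{def:dagger}
Let $\beta^0\in\cI$ and $T_0=0$, and suppose that the process has been built up
to time $T_n$. If $\beta^{T_n}=\emptyset$, put $T_{n+1}=T_n$. Otherwise write
$\beta^{T_n}=\beta_1\star[\ell_n]\star\beta_2$, where the displayed block is the
leftmost among the longest. Given the past, run independently an
$\ssip(\theta_1)$-evolution $\gamma_1$ from $\beta_1$, an
$\ssip(\theta_2)$-evolution $\gamma_2$ from $\rev(\beta_2)$, and a
$\besq^\dagger(-2\alpha)$ process $f$ from $\ell_n$, with absorption time
$\zeta$. Put $T_{n+1}=T_n+\zeta$ and
\[
 \beta^{T_n+y}=\gamma_1^y\star[f_y]\star\rev(\gamma_2^y),\qquad 0\le y\le\zeta .
\]
Finally, put $\beta^y=\emptyset$ for $y\ge T_\infty:=\sup_nT_n$. The result is
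an \emph{$\ssipd(\theta_1,\theta_2)$-evolution}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{SW1}}]\label{thm:hunt}
Let $\theta_1,\theta_2\ge0$ and let $(\beta^y,y\ge0)$ be an
$\ssipd(\theta_1,\theta_2)$-evolution.
\begin{enumerate}
\item[\rm(i)] It is a Hunt process in $(\cI,d_H)$ with continuous paths, and
 $(\|\beta^y\|,y\ge0)$ is a $\besq^\dagger(2\theta)$.
\item[\rm(ii)] For $c>0$, the process $(c\beta^{y/c},y\ge0)$ is an
 $\ssipd(\theta_1,\theta_2)$-evolution from $c\beta^0$.
\item[\rm(iii)] If $\theta_2=\alpha$, it has the law of an
 $\ssip(\theta_1)$-evolution stopped on reaching $\emptyset$.
\end{enumerate}
\end{theorem}

There are two difficulties. The construction remembers a middle block, which
might destroy the Markov property. Also, the times $T_n$ might accumulate while
the mass is still positive. In \cite{SW1} the first is handled by a
five-component coupling, a theorem on restarting Markov processes and Dynkin's
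criterion. The second is handled by embedding the evolution in marked L\'evy
processes and tracking an auxiliary process of emigrating mass. Here the first
is settled by uniqueness in a martingale problem, and the second by It\^o's
formula for $\log\sum_{U\in\beta^y}|U|^2$.

The second theorem concerns a version that is not stopped at $\emptyset$. Its
definition rests on the following result of \cite[Section 3]{FRSW}, recalled in
\cite[Proposition 4.5]{SW1}. There is a $\sigma$-finite measure $\nu$ on a space
of \emph{clades}, each clade $c$ determining a path $(c(a),a\ge0)$ in $\cI$,
with this property: if $\Pi_\eta$ is a Poisson random measure of intensity
$\eta\,du\otimes\nu(dc)$, $u\ge0$, then
\begin{equation}\label{eq:prm}
 \Concat_{(u,c)\in\Pi_\eta:\,u\le y}c(y-u),\quad y\ge0,\qquad
 \text{is an $\ssip(\eta)$-evolution from }\emptyset .
\end{equation}
Here and in the next definition, larger values of $u$ stand further left. In the
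notation of \cite{SW1}, $\nu=\alpha^{-1}\nu^{(\alpha)}_{\perp\mathrm{cld}}$ and
$c(a)$ is the skewer at level $a$. We need nothing about $\nu$ beyond
\eqref{eq:prm}.

\begin{definition}[{\cite[Definition 5.1]{SW1}}]\label{def:ssip}
Let $\theta_1\ge\alpha$. Let $\gamma$ be an $\ssip(\theta_2)$-evolution from
$\rev(\beta^0)$, independent of $\Pi_{\theta_1-\alpha}$. The
\emph{$\ssip(\theta_1,\theta_2)$-evolution} from $\beta^0$ is
\[
 \beta^y=\Big(\Concat_{(u,c)\in\Pi_{\theta_1-\alpha}:\,u\le y}
 \rev\big(c(y-u)\big)\Big)\star\rev(\gamma^y),\qquad y\ge0 .
\]
\end{definition}

Take independent $\bar\beta_j\sim\pdip(\theta_j)$, $j=1,2$, and
$(A_1,A_0,A_2)\sim\mathtt{Dirichlet}(\theta_1,1-\alpha,\theta_2)$. If
$\theta_1\ge\alpha$, take further independent
$B\sim\mathtt{Beta}(\theta_1-\alpha,\theta_2)$ and
$B'\sim\mathtt{Beta}(1-\alpha,\theta_1)$. A parameter $0$ makes the
corresponding proportion vanish, and we read $\mathtt{Beta}(0,0)$ as $B=1$. Set
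\begin{align}
 \bar\beta&:=A_1\bar\beta_1\star[A_0]\star A_2\,\rev(\bar\beta_2),
   \label{eq:dir}\\
 \hat\beta&:=B(1-B')\bar\beta_1\star[BB']\star(1-B)\,\rev(\bar\beta_2).
   \label{eq:beta}
\end{align}

\begin{theorem}[Pseudo-stationarity]\label{thm:pseudo}
In both statements, $Z$ has an arbitrary initial law on $[0,\infty)$ and is
independent of the variables above.
\begin{enumerate}
\item[\rm(i)] {\rm\cite[Theorem 1.5]{SW1}} Let $\theta_1\ge\alpha$,
 $\theta_2\ge0$ and $Z\sim\besq(2\theta)$. An
 $\ssip(\theta_1,\theta_2)$-evolution with $\beta^0\ed Z_0\hat\beta$ satisfies
 $\beta^y\ed Z_y\hat\beta$ for every $y\ge0$.
\item[\rm(ii)] Let $\theta_1,\theta_2\ge0$ and $Z\sim\besq^\dagger(2\theta)$. An
 $\ssipd(\theta_1,\theta_2)$-evolution with $\beta^0\ed Z_0\bar\beta$ satisfies
 $\beta^y\ed Z_y\bar\beta$ for every $y\ge0$.
\end{enumerate}
\end{theorem}

Apart from the facts needed to state these theorems, the proofs use one sampling
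formula of Gnedin and Pitman, namely \eqref{eq:gp} below, and textbook
probability. Several of the ingredients have a history.
\begin{itemize}
\item The law of \eqref{eq:dir} and its pseudo-stationarity for all parameters
 are due to Shi and Winkel \cite{SW2}. We include part (ii) because the proof of
 (i) covers it. The paper \cite{SW2} also continues the process beyond
 $\emptyset$ when $\theta>0$ and $\max\{\theta_1,\theta_2\}<\alpha$, which we do
 not attempt.
\item The test functions $m_\sigma$ used below, and the sampling argument of
 Lemma \ref{lem:moments}, come from Gnedin \cite{Gnedin}. Studying such
 diffusions through polynomials goes back to \cite{EK,Petrov}; see \cite{FR} for
 a recent general framework.
\item The work closest to ours treats $\theta_2=\alpha$ and unit total mass.
 There, Rivera-Lopez and Rizzolo \cite{RR} found the action of a generator on
 the $m_\sigma$, and \cite{FRSW} identified it with the generator of the
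 normalised, time-changed two-parameter evolution. Proposition \ref{prop:two} is
 the self-similar form of that result, and we prove it directly. The boundary
 weights in our operators are those of the seating rule in \cite{SW2}.
\item The series $F$ below is the usual Cauchy series pairing quasisymmetric
 with noncommutative symmetric functions \cite{GKLLRT}. Deducing the Markov
 property from uniqueness is the method of Stroock and Varadhan \cite{SV}, and
 the logarithm in Lemma \ref{lem:mass} is used as in McKean's classical argument
 for non-attainment of a boundary.
\end{itemize}
What we add is the product rule of Lemma \ref{lem:L}(i) and its use to handle
every concatenation in the definitions above.

\subsection{Organisation of the paper.}
Section \ref{sec:pre} sets up the algebra and computes the moments of the
two-parameter family. We prove Theorem \ref{thm:hunt} in Section \ref{sec:hunt}
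and Theorem \ref{thm:pseudo} in Section \ref{sec:pseudo}.

\section{Preliminaries on moments of interval partitions and of the
two-parameter family.}\label{sec:pre}

We write $(a)_n=a(a+1)\cdots(a+n-1)$, so that $\bE[\Gamma_a^n]=(a)_n$.

\subsection{The moment series of an interval partition.}

For a composition $\sigma=(\sigma_1,\dots,\sigma_k)$ of
$|\sigma|=\sigma_1+\dots+\sigma_k$ into positive integers, let
\[
 m_\sigma(\beta):=\sum_{U_1<\dots<U_k}|U_1|^{\sigma_1}\cdots|U_k|^{\sigma_k}
 \ \le\ \|\beta\|^{|\sigma|},
\]
where the blocks of $\beta$ are ordered from left to right. The empty
composition gives the constant $1$, and $m_1(\beta)=\|\beta\|$.

Let $\cA$ be the algebra of real formal series in noncommuting letters
$x_1,x_2,\dots$, where $x_n$ has degree $n$. Put $x_0:=1$ and
$x_\sigma:=x_{\sigma_1}\cdots x_{\sigma_k}$. Let $X\mapsto X^*$ be the linear
map that reverses words. Expectations, integrals and martingale statements in
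$\cA$ are meant coefficientwise. There are only finitely many words of each
degree. Define
\[
 F(\beta):=\sum_\sigma m_\sigma(\beta)\,x_\sigma ,
\]
and let $F_n(\beta)$ be its part of degree $n$. Then
$F([b])=\sum_{n\ge0}b^nx_n$, $F(\rev(\beta))=F(\beta)^*$ and
$F_n(c\beta)=c^nF_n(\beta)$. Sorting $U_1,\dots,U_k$ by the factor that they
belong to gives $F(\beta\star\gamma)=F(\beta)F(\gamma)$. In the same way, for a
countable ordered family with summable masses,
\begin{equation}\label{eq:mult}
 F\Big(\Concat_i\beta_i\Big)=\sum_{r\ge0}\ \sum_{i_1<\dots<i_r}
 \big(F(\beta_{i_1})-1\big)\cdots\big(F(\beta_{i_r})-1\big).
\end{equation}
All coefficients here are nonnegative, so expectations can be taken term by
term.

For $\beta\ne\emptyset$, consider the points $\|\beta\|V_1,\dots,\|\beta\|V_n$,
where the $V_i$ are independent and uniform on $[0,1]$. The numbers of points in
the occupied blocks, read from left to right, form a composition $C_n$ of $n$,
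and
\begin{equation}\label{eq:sample}
 \bP(C_n=\sigma)=\frac{n!}{\sigma_1!\cdots\sigma_k!}\,
 \frac{m_\sigma(\beta)}{\|\beta\|^n}.
\end{equation}
When sampling from $\bar\gamma\sim\pdip(\alpha)$, the law of $C_n$ is given in
\cite[Section 8]{GP}. In view of \eqref{eq:sample}, that formula reads
\begin{equation}\label{eq:gp}
 \bE[m_\sigma(\bar\gamma)]
 =\frac1{(\alpha)_{|\sigma|}}\prod_{j=1}^k\alpha(1-\alpha)_{\sigma_j-1}.
\end{equation}

\begin{lemma}\label{lem:moments}
Each $m_\sigma$ is continuous on $\cI$. If two random interval partitions
satisfy $\bE F(\beta)=\bE F(\beta')$, and $\bE e^{\varepsilon\|\beta\|}<\infty$
for some $\varepsilon>0$, then $\beta\ed\beta'$.
\end{lemma}

\begin{proof}
Continuity at $\emptyset$ follows from $m_\sigma\le m_1^{|\sigma|}$. Let
$\beta_i\to\beta\neq\emptyset$, and sample from all of them with the same
$V_1,\dots,V_n$. Two sample points share a block exactly when no point of $G$
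separates them, and almost surely the sample from $\beta$ avoids the closed set
$G(\beta)$. So the compositions sampled from $\beta_i$ and $\beta$ agree for
large $i$, and \eqref{eq:sample} gives continuity.

The product $m_1m_\sigma$ is a finite sum of functions $m_\tau$, because the
extra block either equals some $U_j$ or lies in one of the $k+1$ gaps. Hence,
for each $\sigma$, the measure $\bE[m_\sigma(\beta);\|\beta\|\in dx]$ has the
same moments as its analogue for $\beta'$. It has an exponential moment, so the
two measures are equal. By \eqref{eq:sample}, the pair $(\|\beta\|,C_n)$ has the
same law for $\beta$ and $\beta'$. Now form the interval partition whose block
lengths are the parts of $C_n$ times $\|\beta\|/n$. Its set $G$ is the image of
$G(\beta)$ under $\|\beta\|$ times the empirical distribution function of the
sample. By the Glivenko--Cantelli theorem, it converges almost surely to
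$\beta$. The same holds for $\beta'$, so the laws agree.
\end{proof}

\subsection{The operators $L_{a,b}$ and their product rule.}

Let $D$ be the derivation of $\cA$, that is $D(XY)=(DX)Y+X(DY)$, determined by
\[
 Dx_n=(n+1)(n-\alpha)x_{n+1}+\alpha x_nx_1,\qquad n\ge1 .
\]
For real $a$ and $b$, define
\[
 L_{a,b}X:=a\,x_1X+DX+(b-\alpha)Xx_1 .
\]
Thus $L_{a,b}1=(a+b-\alpha)x_1$. Applied to a nonempty word, $L_{a,b}$ sums over
all ways to
\begin{equation}\label{eq:rule}
 \begin{array}{l}
 \text{replace one letter $x_n$ by $x_{n+1}$, with weight $(n+1)(n-\alpha)$, or}\\
 \text{insert $x_1$, with weight $a$ on the left, $b$ on the right and
 $\alpha$ between two letters.}
 \end{array}
\end{equation}
As $L_{a,b}$ raises degrees by one, each coefficient of $e^{sL_{a,b}}X$ is a
polynomial in $s$.

\begin{lemma}\label{lem:L}
Let $a,b,c$ be real and $X,Y\in\cA$.
\begin{enumerate}
\item[\rm(i)] $L_{a,b}(XY)=(L_{a,c}X)Y+X(L_{\alpha-c,b}Y)$ and
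 $e^{sL_{a,b}}(XY)=(e^{sL_{a,c}}X)(e^{sL_{\alpha-c,b}}Y)$.
\item[\rm(ii)] $(L_{a,b}X)^*=L_{b,a}(X^*)$.
\item[\rm(iii)] For $j\ge0$ we have $L_{0,0}x_j=(j+1)(j-\alpha)x_{j+1}$, and
 hence
 \[
  v_j(s):=e^{sL_{0,0}}x_j=\sum_{n\ge j}\binom nj(j-\alpha)_{n-j}\,s^{n-j}x_n .
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity in (i) holds because the terms $(c-\alpha)Xx_1Y$ and
$(\alpha-c)Xx_1Y$ cancel. Iterating it gives
$L_{a,b}^n(XY)=\sum_k\binom nk(L_{a,c}^kX)(L_{\alpha-c,b}^{n-k}Y)$, and so the
second identity. Parts (ii) and (iii) are read from \eqref{eq:rule} and the
value of $L_{a,b}1$.
\end{proof}

\subsection{Moments of $\ssip(\eta)$-evolutions.}

\begin{proposition}\label{prop:two}
An $\ssip(\eta)$-evolution $(\gamma^y,y\ge0)$ from $\gamma\in\cI$ satisfies
\[
 \bE F(\gamma^y)=e^{2yL_{\eta,\alpha}}F(\gamma).
\]
Consequently, $F(\gamma^y)-2\int_0^yL_{\eta,\alpha}F(\gamma^z)\,dz$ is a
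continuous martingale.
\end{proposition}

\begin{proof}
Put $s=2y$ and $v_j=v_j(s)$. Since
$v_0=1-\sum_{n\ge1}\alpha(1-\alpha)_{n-1}s^nx_n$, formula \eqref{eq:gp} says
that $\bE F(s\Gamma_\alpha\bar\gamma)$ is the geometric series $v_0^{-1}$.
Therefore, in \eqref{eq:clade},
\[
 \bE[F(\gamma_b)\mid K]=\Big(\sum_{n\ge0}(K-\alpha)_n\,s^nx_n\Big)v_0^{-1}.
\]
This holds also when $K=0$, where both sides equal $1$. By Vandermonde's
identity,
\[
 (K-\alpha)_n=\sum_{j=0}^n\binom nj(j-\alpha)_{n-j}\,K(K-1)\cdots(K-j+1),
\]
and the $j$th factorial moment of $K$ is $(b/s)^j$. Hence
\[
 \bE F(\gamma_b)=1+\sum_{j\ge1}b^j\,v_jv_0^{-1}.
\]
Let $\Phi_s$ be the algebra homomorphism of $\cA$ that substitutes $v_jv_0^{-1}$
for $x_j$, $j\ge1$. By \eqref{eq:kernel}, \eqref{eq:mult} and independence,
\[
 \bE F(\gamma^y)=R_sF(\gamma),\qquad\text{where}\quad
 R_sX:=\bE[F(s\Gamma_\eta\bar\gamma_0)]\,\Phi_s(X).
\]
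The linear map $R_s$ does not lower degrees, and its matrix entries are
polynomials in $s$. We have $\bE F(s\Gamma_\eta\bar\gamma_0)=1+s\eta x_1+O(s^2)$
and $v_jv_0^{-1}=x_j+sDx_j+O(s^2)$, so
$R_s=\mathrm{id}+sL_{\eta,\alpha}+O(s^2)$. By the Markov property,
$u(s):=\bE F(\gamma^{s/2})$ satisfies $u(s+h)=R_hu(s)$. Thus
$u'=L_{\eta,\alpha}u$, and integrating degree by degree gives the formula. The
martingale property follows from the formula and the Markov property, and
continuity from Lemma \ref{lem:moments}.
\end{proof}

\section{A martingale problem for $\ssipd(\theta_1,\theta_2)$-evolutions, and
the proof of Theorem \ref{thm:hunt}.}\label{sec:hunt}

From here on, $L:=L_{\theta_1,\theta_2}$. In this section initial states are
deterministic, and filtrations are right-continuous and complete.

\begin{definition}\label{def:mp}
An adapted $\cI$-valued process $(\beta^y)$ \emph{has generator $2L$ until} a
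stopping time $T$ if $y\mapsto\beta^{y\wedge T}$ is continuous and
\begin{equation}\label{eq:mp}
 F(\beta^{y\wedge T})-2\int_0^{y\wedge T}LF(\beta^z)\,dz,\qquad y\ge0,
\end{equation}
is a local martingale. It is a \emph{solution} if it has generator $2L$ until
its first hitting time of $\emptyset$, and stays at $\emptyset$ afterwards.
\end{definition}

We use two standard bounds. Let $Z$ be a $\besq^\dagger(2\theta)$, or a
$\besq(2\theta)$ with $\theta\ge0$, started from a point. Then $Z_y$ has a
finite exponential moment, and $\sup_{z\le y}Z_z$ has moments of all orders.
Both follow by comparison with a squared Bessel process of positive dimension,
using its Laplace transform and Doob's inequality.

\subsection{The total mass and the sum of squared block lengths.}

\begin{lemma}\label{lem:mass}
Let $S_n\uparrow S$ be stopping times. Suppose that $(\beta^y)$ has generator
$2L$ until each $S_n$, and that $\beta^y\neq\emptyset$ for $y<S$. Put
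$M_y=\|\beta^y\|$ and $Q_y=m_2(\beta^y)$.
\begin{enumerate}
\item[\rm(i)] On $[0,S)$, the process $M$ coincides with a
 $\besq^\dagger(2\theta)$ process $Z$ driven by a Brownian motion of the
 (possibly enlarged) filtration.
\item[\rm(ii)] Almost surely on the event $\{S<\infty,\ Z_S>0\}$, we have
 $\inf_{y<S}Q_y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The drift of $m_\sigma(\beta^y)$ is the coefficient of $x_\sigma$ in
$2LF(\beta^y)$. By \eqref{eq:rule}, the drifts of $m_1$, $m_2$, $m_{1,1}$, $m_4$
and $m_{2,2}$ are, in this order,
\[
 2\theta,\quad 4(1-\alpha)m_1,\quad 2(\theta_1+\theta_2)m_1,\quad
 8(3-\alpha)m_3,\quad 4(1-\alpha)(m_{1,2}+m_{2,1}).
\]
We also have $m_1^2=m_2+2m_{1,1}$, $m_2^2=m_4+2m_{2,2}$ and
$m_1m_2=m_3+m_{1,2}+m_{2,1}$. So $M^2$ has drift $4(1+\theta)M$, and $Q^2$ has
drift $8(1-\alpha)MQ+16m_3$. Comparing with It\^o's formula, we obtain on
$[0,S)$
\[
 d\langle M\rangle_y=4M_y\,dy,\qquad
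 d\langle Q\rangle_y=16\,m_3(\beta^y)\,dy .
\]

(i) Define $W$ by $dW_y=(dM_y-2\theta\,dy)/(2\sqrt{M_y})$ before $S$, and
continue it after $S$ with an independent Brownian motion. By L\'evy's
characterisation, $W$ is a Brownian motion. As $M$ is positive and solves
\eqref{eq:besq} on $[0,S)$, pathwise uniqueness gives the claim.

(ii) On $[0,S)$ we have $Q>0$ and $\log Q_y=N_y+\int_0^yb_z\,dz$, where $N$ is a
continuous local martingale on this interval. Since $m_3\le m_2^{3/2}$,
\[
 b=\frac{4(1-\alpha)M}{Q}-\frac{8m_3}{Q^2}
 \ \ge\ \frac{4(1-\alpha)M}{Q}-\frac{8}{\sqrt Q}
 \ \ge\ -\frac{4}{(1-\alpha)M}.
\]
The last step minimises a quadratic in $Q^{-1/2}$. On the event in question, $M$
is bounded away from $0$ and $\infty$ on the finite interval $[0,S)$. So
$\int_0^yb_z\,dz$ is bounded below and $\log Q\le2\log M$ is bounded above.
Hence $N$ is bounded above. Being a time-changed Brownian motion, $N$ almost
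surely has a finite limit at $S$ on the event that it is bounded above.
Therefore $\log Q$ is bounded below.
\end{proof}

\subsection{Existence and uniqueness of solutions.}

\begin{proposition}\label{prop:exist}
An $\ssipd(\theta_1,\theta_2)$-evolution is a solution. In particular, its paths
are continuous.
\end{proposition}

\begin{proof}
We may assume that $\beta^0\ne\emptyset$. We work in the filtration generated by
the process together with its current decomposition into three parts, so that
the $T_n$ are stopping times.

Consider one stage of Definition \ref{def:dagger}, conditionally on the past.
For $y\le\zeta$,
\[
 F(\beta^{T_n+y})=F(\gamma_1^y)\;F([f_y])\;F(\gamma_2^y)^* .
\]
The three factors are continuous semimartingales. Their drifts are obtained by
applying to them $2L_{\theta_1,\alpha}$, $2L_{0,0}$ and $2L_{\alpha,\theta_2}$,
respectively. For the outer factors this is Proposition \ref{prop:two} with
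Lemma \ref{lem:L}(ii). For the middle factor it is Lemma \ref{lem:L}(iii),
because $f^{j+1}$ has drift $2(j+1)(j-\alpha)f^j$ until $\zeta$. The factors are
independent, so their covariations vanish. By integration by parts and two
applications of Lemma \ref{lem:L}(i), the product has drift
$2LF(\beta^{T_n+y})$. Joining finitely many stages, we see that $(\beta^y)$ has
generator $2L$ until each $T_n$.

The middle block is nonempty before $T_\infty$, so Lemma \ref{lem:mass} applies
with $S=T_\infty$. We show that $E:=\{T_\infty<\infty,\ Z_{T_\infty}>0\}$ is a
null event. On $E$, no $\beta^{T_n}$ is empty, so $T_n<T_\infty$ for all $n$.
The longest block satisfies $\ell_n\ge Q_{T_n}/M_{T_n}$, and therefore
$\inf_n\ell_n>0$ almost surely on $E$. By the scaling of squared Bessel
processes, $T_{n+1}-T_n=\ell_n\xi_n$, where the $\xi_n$ are independent copies
of the absorption time of a $\besq^\dagger(-2\alpha)$ started from $1$. As
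$\sum_n\xi_n=\infty$ almost surely, we get $T_\infty=\infty$ almost surely on
$E$. Thus $\bP(E)=0$.

It follows that $d_H(\beta^y,\emptyset)=M_y\to0$ as $y\uparrow T_\infty$
whenever $T_\infty<\infty$. So the paths are continuous, $T_\infty$ is the
hitting time of $\emptyset$, and $M=Z$ at all times. On a bounded time interval,
each coefficient of \eqref{eq:mp} with $T=T_n$ is dominated, uniformly in $n$,
by a polynomial in the supremum of $Z$. These processes are therefore
martingales, and by dominated convergence so is their limit, which is
\eqref{eq:mp} with $T=T_\infty$.
\end{proof}

Let $P_y(\gamma,\cdot)$ be the law at time $y$ of an
$\ssipd(\theta_1,\theta_2)$-evolution from $\gamma$. It is Borel in $\gamma$,
since Definition \ref{def:dagger} iterates Borel kernels.

\begin{proposition}\label{prop:unique}
Every solution $(\beta^y)$ has $\besq^\dagger(2\theta)$ total mass and is strong
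Markov with transition kernels $P_y$. In particular, it has the law of an
$\ssipd(\theta_1,\theta_2)$-evolution.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:mass}(i) with every $S_n$ equal to the hitting time of
$\emptyset$. By continuity, $M=Z$ at all times. As above, \eqref{eq:mp} is then
a martingale. For $n\ge2$ we have $F_{n-1}(\emptyset)=0$, so stopping has no
effect in degree $n$:
\begin{equation}\label{eq:deg}
 F_n(\beta^y)-2\int_0^yLF_{n-1}(\beta^z)\,dz,\quad y\ge0,\qquad
 \text{is a martingale for }n\ge2 .
\end{equation}

Let $\mu(y,x)$ be the mean at time $y$ of a $\besq^\dagger(2\theta)$ started
from $x$, and define
\[
 p_1(y,\gamma):=\mu(y,\|\gamma\|)\,x_1,\qquad
 p_n(y,\gamma):=F_n(\gamma)+2\int_0^yLp_{n-1}(z,\gamma)\,dz,\quad n\ge2 .
\]
Let $T$ be a bounded stopping time. Given $\cF_T$, the process $(M_{T+y},y\ge0)$
is a $\besq^\dagger(2\theta)$ from $M_T$, by uniqueness for \eqref{eq:besq}.
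This proves the case $n=1$ of
\begin{equation}\label{eq:cond}
 \bE[F_n(\beta^{T+y})\mid\cF_T]=p_n(y,\beta^T).
\end{equation}
The other cases follow by induction, using optional stopping in \eqref{eq:deg}.

By Proposition \ref{prop:exist}, we may apply \eqref{eq:cond} with $T=0$ to the
evolution of Definition \ref{def:dagger} started from any $\gamma$. This gives
$p_n(y,\gamma)=\int F_n\,dP_y(\gamma,\cdot)$. Returning to a general solution,
the regular conditional law of $\beta^{T+y}$ given $\cF_T$ and the law
$P_y(\beta^T,\cdot)$ thus almost surely give $F$ the same mean. Under both, the
total mass has an exponential moment. By Lemma \ref{lem:moments} they are equal.
An unbounded stopping time $T$ is treated by considering $T\wedge k$ on
$\{T\le k\}$. Finally, the transition kernels and the initial state determine
the law of a continuous Markov process.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hunt}]
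(i) By Propositions \ref{prop:exist} and \ref{prop:unique}, the evolution has
continuous paths and the stated total mass. It is strong Markov in a
right-continuous filtration, with Borel transition kernels on a Polish space.
Continuous paths are quasi-left-continuous, so it is a Hunt process.

(ii) Since $F_n(c\beta)=c^nF_n(\beta)$ and $L$ raises degrees by one, the
process $(c\beta^{y/c})$ is again a solution. Apply Proposition
\ref{prop:unique}.

(iii) By Proposition \ref{prop:two}, an $\ssip(\theta_1)$-evolution stopped at
$\emptyset$ is a solution for $L=L_{\theta_1,\alpha}$. Apply Proposition
\ref{prop:unique} once more.
\end{proof}

\section{Pseudo-stationarity, and the proof of Theorem \ref{thm:pseudo}.}
\label{sec:pseudo}

\subsection{Moments of $\ssip(\theta_1,\theta_2)$-evolutions with
$\theta_1\ge\alpha$.}

\begin{lemma}\label{lem:three}
The process of Definition \ref{def:ssip}, started from $\beta^0\in\cI$,
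satisfies $\bE F(\beta^y)=e^{2yL}F(\beta^0)$.
\end{lemma}

\begin{proof}
Put $\eta=\theta_1-\alpha$ and $k(a):=\eta\int(F(c(a))-1)\,\nu(dc)$. Let $H(y)$
be the mean of $F$ at the concatenation in \eqref{eq:prm}. Let $J(y)$ be the
corresponding mean when each $c(y-u)$ is reversed. In both concatenations the
ages $a=y-u$ increase from left to right. By \eqref{eq:mult} and the
multivariate Mecke formula for Poisson measures,
\[
 H(y)=\sum_{r\ge0}\int_{0<a_1<\dots<a_r<y}k(a_1)\cdots k(a_r)\,da_1\cdots da_r ,
\]
and likewise for $J$ with $k^*$ in place of $k$. By \eqref{eq:prm} and
Proposition \ref{prop:two}, $H(y)=e^{2yL_{\eta,\alpha}}1$. All terms of the sum
are nonnegative, so $k$ is locally integrable. Separating the last variable
gives
\begin{equation}\label{eq:HJ}
 H(y)=1+\int_0^yH(a)k(a)\,da,\qquad J(y)=1+\int_0^yJ(a)k(a)^*\,da .
\end{equation}

Now $L_{\eta,\alpha}1=\eta x_1$, and Lemma \ref{lem:L}(i) applied to the product
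$1\cdot x_1$ yields
\[
 H'(a)=2\eta\,e^{2aL_{\eta,\alpha}}x_1=H(a)\cdot2\eta\,e^{2aL_{0,\alpha}}x_1 .
\]
The series $H(a)$ has constant term $1$ and is thus invertible. So for almost
every $a$ we have $k(a)=2\eta\,e^{2aL_{0,\alpha}}x_1$, and hence
$k(a)^*=2\eta\,e^{2aL_{\alpha,0}}x_1$ by Lemma \ref{lem:L}(ii). As
$L_{\theta_1,0}1=\eta x_1$ too, the same calculation gives
\[
 \frac{d}{da}\,e^{2aL_{\theta_1,0}}1
 =\big(e^{2aL_{\theta_1,0}}1\big)\cdot2\eta\,e^{2aL_{\alpha,0}}x_1 .
\]
The second equation in \eqref{eq:HJ} determines $J$ degree by degree, so
$J(y)=e^{2yL_{\theta_1,0}}1$. Finally, by independence, Proposition
\ref{prop:two} and Lemma \ref{lem:L},
\[
 \bE F(\beta^y)=\big(e^{2yL_{\theta_1,0}}1\big)
 \big(e^{2yL_{\alpha,\theta_2}}F(\beta^0)\big)=e^{2yL}F(\beta^0).\qedhere
\]
\end{proof}

\subsection{Identification of the pseudo-stationary distribution.}

\begin{lemma}\label{lem:q}
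For all $\theta_1,\theta_2\ge0$, the partition $\bar\beta$ of \eqref{eq:dir}
satisfies
\begin{equation}\label{eq:q}
 q_n:=\bE F_n(\bar\beta)=\frac{L^{n-1}x_1}{n!\,(\theta+1)_{n-1}},\qquad n\ge1 .
\end{equation}
If $\theta_1\ge\alpha$, then $\hat\beta\ed\bar\beta$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:two} with $\gamma=\emptyset$ and $y=1/2$, together with
Lemma \ref{lem:L}(ii), gives
\begin{equation}\label{eq:sides}
 \bE F(\Gamma_{\theta_1}\bar\beta_1)=e^{L_{\theta_1,\alpha}}1,\qquad
 \bE F\big(\Gamma_{\theta_2}\rev(\bar\beta_2)\big)=e^{L_{\alpha,\theta_2}}1 .
\end{equation}
Since $(1-\alpha)_n=(-\alpha)_n+n(1-\alpha)_{n-1}$, Lemma \ref{lem:L}(iii) gives
$\bE F([\Gamma_{1-\alpha}])=e^{L_{0,0}}(1+x_1)$. The Dirichlet parameters in
\eqref{eq:dir} add up to $\theta+1$, so
$\Gamma_{\theta+1}\bar\beta\ed\Gamma_{\theta_1}\bar\beta_1\star
[\Gamma_{1-\alpha}]\star\Gamma_{\theta_2}\rev(\bar\beta_2)$. We multiply the
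three means by Lemma \ref{lem:L}(i) and find
\[
 \bE F(\Gamma_{\theta+1}\bar\beta)=e^{L}(1+x_1).
\]
As $L1=\theta x_1$, the part of degree $n$ reads
$(\theta+1)_n\,q_n=(\theta+n)L^{n-1}x_1/n!$. This is \eqref{eq:q}. For
$\theta\ge0$, multiplying \eqref{eq:q} by $(\theta)_n$ also shows that
\begin{equation}\label{eq:entrance}
 \bE F(\Gamma_\theta\bar\beta)=e^L1 .
\end{equation}

Now let $\theta_1\ge\alpha$. The partition
$\beta':=(1-B')\bar\beta_1\star[B']$ is \eqref{eq:dir} for the parameters
$(\theta_1,0)$, and $\hat\beta=B\beta'\star(1-B)\rev(\bar\beta_2)$. This settles
the case $\theta_2=0$, where $B=1$. If $\theta_2>0$, then $\theta>0$ and
$\Gamma_\theta\hat\beta\ed\Gamma_{\theta_1-\alpha}\beta'\star
\Gamma_{\theta_2}\rev(\bar\beta_2)$. By \eqref{eq:entrance} for $(\theta_1,0)$,
\eqref{eq:sides} and Lemma \ref{lem:L}(i),
\[
 \bE F(\Gamma_\theta\hat\beta)
 =\big(e^{L_{\theta_1,0}}1\big)\big(e^{L_{\alpha,\theta_2}}1\big)
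 =e^L1=\bE F(\Gamma_\theta\bar\beta).
\]
Divide the part of degree $n$ by $(\theta)_n>0$ and apply Lemma
\ref{lem:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pseudo}]
By Lemma \ref{lem:q}, we may replace $\hat\beta$ by $\bar\beta$ in (i), and we
treat both parts together. By conditioning, we may assume that $Z_0=x$ is
deterministic. Put $u_n(y):=\bE F_n(\beta^y)$. Then
\[
 u_1(y)=\bE[Z_y]\,q_1,\qquad
 u_n(y)=x^nq_n+2\int_0^yLu_{n-1}(z)\,dz,\quad n\ge2 .
\]
In case (i) this follows from Lemma \ref{lem:three}, as $\bE Z_y=x+2\theta y$.
In case (ii) it follows from Theorem \ref{thm:hunt}(i) and \eqref{eq:deg}. For
$n\ge2$, formula \eqref{eq:q} and It\^o's formula give
\[
 Lq_{n-1}=n(n-1+\theta)\,q_n,\qquad
 \bE[Z_y^n]=x^n+2n(n-1+\theta)\int_0^y\bE[Z_z^{n-1}]\,dz ,
\]
whether or not $Z$ is stopped at $0$. By induction,
$u_n(y)=\bE[Z_y^n]\,q_n=\bE F_n(Z_y\bar\beta)$ for all $n\ge1$. Since $Z_y$ has
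an exponential moment, Lemma \ref{lem:moments} yields $\beta^y\ed Z_y\bar\beta$.
\end{proof}

\end{document}
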